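\documentstyle[preprint,aps]{revtex}
\begin{document}
\draft
\title{
Exact Spin-Charge Separation at All Temperatures in the Supersymmetric
{\it t-J} Model with Long-Range Interactions
}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Spin and charge are shown to decouple exactly, at every temperature, in the 1D
supersymmetric {\it t-J} model with inverse-square exchange. The decoupled
variables are $n\cosh\theta-m\sinh\theta$ and $m\cosh\theta-n\sinh\theta$,
where $n$ is the density, $m$ is the magnetization, and $\theta$ is an
elementary function of the fugacities alone. Their mixed susceptibility
vanishes in the thermodynamic limit. On every ring with an even number $N$ of
sites, their cross-correlation at wave number $2\pi/N$ vanishes for all times.
The mixing of the bare spin and charge follows exactly, and its exponential
factor at low temperature is the square root of the earlier estimate.
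The SU($K,K'$) model has $K+K'-1$ decoupled channels, which are given
explicitly.
\end{abstract}

In a one-dimensional metal, spin and charge move independently as long as only
low energies are probed. The supersymmetric {\it t-J} model with
inverse-square interaction \cite{ky} has a sharper form of this property. At
low temperature $T$ its charge susceptibility is unaffected by the
magnetization $m$, and its spin susceptibility is unaffected by the density
$n$. Kuramoto and Kato \cite{kk} derived this strong spin-charge separation
from the exact thermodynamics, and found that it is lost on heating.
One may ask whether the separation really disappears, or whether $n$ and $m$
merely cease to be the right variables.
This paper establishes the second alternative. We construct two linear
combinations of $n$ and $m$ that are exactly uncorrelated at every
temperature, field and chemical potential. This holds for the uniform
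susceptibility, and also in real time at the longest wavelength of a finite
ring.

The thermodynamics at general $T$ was interpreted through exclusion statistics
in \cite{kk96}, and was rederived with a transfer matrix in \cite{fglr,bm}.
The strongest earlier result on the static separation is due to Basu-Mallick
{\it et al.} \cite{bm}, who showed that it holds to all orders of the
asymptotic expansion in $T$. In dynamics the separation is known at $T=0$,
from the structure factors at small momentum \cite{aysk,as} and from the
hydrodynamics of the continuum model \cite{kfa}. Hydrodynamics at $T>0$ has
been worked out for the Haldane-Shastry chain \cite{bh}, which has no charge.
To our knowledge no exact separation has been found at $T>0$.
Our tools are the exchange operators of \cite{dunkl,poly,cher,bghp} and the
expansion of traces in permutation cycles, used for the Heisenberg model in
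\cite{toth}. The new ingredient is an identity for the cycle weights.

On a ring of $N$ sites the model is written as
\begin{equation}
H=\sum_{i<j}t_{ij}(P_{ij}-1),\qquad
t_{ij}=\frac{(\pi/N)^2}{\sin^2[\pi(i-j)/N]} .
\label{H}
\end{equation}
Each site is in one of $K+K'$ states $a$. We put $\eta_a=1$ for the $K$ spin
components of an electron and $\eta_a=-1$ for $K'$ kinds of vacancy. The graded
permutation $P_{ij}$ equals $\eta_a$ when both sites are in the state $a$.
The {\it t-J} model has $a=\uparrow,\downarrow,0$. It differs from the
Hamiltonian of \cite{kk} by a constant and a multiple of the electron number.
Let $n_{ja}$ project site $j$ on the state $a$, and let $N_a=\sum_jn_{ja}$.
The equilibrium weight is $e^{-\beta H}X$, where $\beta=1/T$ and
\[
X=\prod_a x_a^{N_a},\qquad x_a=e^{\beta\mu_a},\qquad \xi_a\equiv\eta_ax_a .
\]

The argument rests on one class of matrices. For given fugacities, let
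${\cal S}$ be the linear space of symmetric matrices $C_{ab}$ such that
\begin{equation}
\sum_bC_{ab}=0,\qquad
(\xi_a-\xi_b)\,\eta_a\eta_b\,C_{ab}=\xi_aD(\xi_b)-\xi_bD(\xi_a)
\label{S}
\end{equation}
for some function $D$. We shall prove that the dynamical correlation matrix and
the susceptibility matrix both belong to ${\cal S}$. The separation then
follows because a single change of variables diagonalizes all of ${\cal S}$.

We begin with the dynamics of the density waves
\[
\hat n_a=\sum_j e^{iqj}n_{ja},\qquad q=2\pi/N .
\]
Let ${\cal K}$ be the space of functions of $(z_1,\ldots,z_N)$, where the
argument runs over the $N!$ arrangements of the $N$th roots of unity. A
permutation $g$ acts on ${\cal K}$ by $M_g$, with $M_gz_iM_g^{-1}=z_{g(i)}$,
and on the internal states by $P_g$. Evaluation at $z_j=e^{iqj}$ identifies the
subspace on which all $M_gP_g=1$ with the Hilbert space of the ring. The
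projector on this subspace is $\sum_gM_gP_g/N!$. In this representation
\[
\hat n_a=\sum_jz_jn_{ja},\qquad
H=\sum_{i<j}t_{ij}(M_{ij}-1),\qquad
t_{ij}=-\frac{q^2z_iz_j}{(z_i-z_j)^2}.
\]
Thus $H$ acts on ${\cal K}$ alone and commutes with every $M_g$.

We introduce
\[
Y_i=\sum_{j\ne i}\frac{1}{z_i-z_j}M_{ij},\qquad d_i=z_iY_i,\qquad
\bar d_i=Y_iz_i=d_i-\sum_{j\ne i}M_{ij}.
\]
The operators $d_i$ and $\bar d_i$ are hermitian. For $i\ne j$ one has
\begin{equation}
[H,z_i]=q^2d_iz_i,\qquad [z_j^{-1},d_i]=M_{ij}z_i^{-1},
\label{alg1}
\end{equation}
\begin{equation}
[d_i,\bar d_j]=0,\qquad [H,d_i]=[H,\bar d_i]=0 .
\label{alg2}
\end{equation}
These relations belong to the algebra of \cite{cher,bghp}, and can be checked
as follows. Equation (\ref{alg1}) is immediate from $M_{ij}z_i=z_jM_{ij}$.
The $Y_i$ commute with each other \cite{dunkl,poly}, and $[Y_i,z_j]=M_{ij}$.
Hence $[d_i,\bar d_j]=z_iY_jM_{ij}-M_{ij}z_jY_i=0$.
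With $v_{ij}=z_i/(z_i-z_j)$ we further have
\[
[H,d_i]=\sum_jt_{ij}(v_{ji}-v_{ij})
+\sum_{j,k}\left[t_{ik}(v_{kj}-v_{ij})+t_{jk}(v_{ij}-v_{ik})\right]
M_{ik}M_{ij},
\]
where $i,j,k$ are distinct. The square bracket vanishes identically. The first
sum vanishes because its summand is odd under reflection of the ring about
$z_i$. Since $\bar d_i-d_i$ is a sum of permutations, $\bar d_i$ commutes with
$H$ as well.

Equations (\ref{alg1}) and (\ref{alg2}) solve the equation of motion:
\begin{equation}
\hat n_b(\tau)\equiv e^{iH\tau}\hat n_be^{-iH\tau}
=\sum_i e^{iq^2\tau d_i}z_i\,n_{ib}.
\label{motion}
\end{equation}
This is a quantum form of the projection method \cite{op}, which has recently
been used for the Calogero gas in \cite{be}.

For even $N$, Eq.(\ref{motion}) has no static component. To see this, write
$d_1=(N-1)/2+\sum_jv_{1j}(M_{1j}-1)$ and let the sum act on polynomials. Its
$j$th term sends $z_1^kz_j^l$ to
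\[
-\sum_{r=l+1}^{k}z_1^rz_j^{k+l-r}\quad(k\ge l),\qquad
\sum_{r=k+1}^{l}z_1^rz_j^{k+l-r}\quad(k<l).
\]
Every new monomial has either a smaller sum of squared exponents, or the same
sum and a higher power of $z_1$. The action is therefore triangular, with
integers on the diagonal. Every element of ${\cal K}$ is the restriction of a
polynomial, so the eigenvalues of $d_i$ differ from $(N-1)/2$ by integers.
For even $N$ none of them is zero.

We now compute the response matrix
\[
R_{ab}(\tau)={\rm Tr}\left(X\Phi\,[\hat n_a^\dagger,\hat n_b(\tau)]\right),
\]
where $\Phi$ is an arbitrary function of $H$ and the trace is over the states
of the ring. Its row sums vanish because $\sum_b\hat n_b=0$.
For $a\ne b$ we have $n_{ia}n_{ib}=0$. Equations (\ref{alg1}) and
(\ref{motion}), together with $z_i^{-1}d_iz_i=\bar d_i$, then give
\begin{equation}
[\hat n_a^\dagger,\hat n_b(\tau)]
=iq^2\int_0^\tau ds\sum_{i\ne j}A_iB_jM_{ij}\,n_{ib}n_{ja},
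\label{comm}
\end{equation}
where $A_i=\exp[iq^2(\tau-s)d_i]$ and $B_j=\exp(iq^2s\bar d_j)$.
After the projector is inserted, the integrand contributes to $R_{ab}$ the
quantity
\begin{equation}
I_{ab}=\frac1{N!}\sum_g\sum_{i\ne j}
{\rm Tr}_{\cal K}\left(M_{ij}M_g\Phi A_iB_j\right)
{\rm Tr}_{\rm int}\left(P_gXn_{ib}n_{ja}\right).
\label{I}
\end{equation}

The internal trace factorizes over the cycles of $g$. All sites of a cycle must
be in the same state $c$, and a cycle of length $r$ then has the weight
$\eta_c^{r-1}x_c^r=\eta_c\xi_c^r$. Since $a\neq b$, the labels $i$ and $j$ must
lie in different cycles, of lengths $k$ and $r-k$ say. These two cycles
contribute $\eta_a\eta_b\,\xi_b^k\xi_a^{r-k}$. In $\gamma=(ij)g$ they are
joined into one cycle of length $r$, with $j=\gamma^k(i)$. Conversely, each
choice of $\gamma$, $i$ and $1\le k\le r-1$, where $r$ is the length of the
cycle through $i$, gives exactly one such term of Eq.(\ref{I}).

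The essential point is that the trace over ${\cal K}$ does not depend on $k$.
We move $B_j$ once around the trace and use
$B_jM_\gamma=M_\gamma B_{\gamma^{-1}(j)}$. By Eq.(\ref{alg2}) the operator
$B_{\gamma^{-1}(j)}$ commutes with $\Phi$, and it commutes with $A_i$ unless
$\gamma^{-1}(j)=i$. Hence
\begin{equation}
{\rm Tr}_{\cal K}\left(M_\gamma\Phi A_iB_{\gamma^k(i)}\right)
={\rm Tr}_{\cal K}\left(M_\gamma\Phi A_iB_{\gamma^{k-1}(i)}\right),
\qquad 2\le k\le r-1 .
\label{key}
\end{equation}
The weight of the remaining cycles does not depend on $k$, $a$ or $b$. It
follows that
\[
I_{ab}=\eta_a\eta_b\sum_{r=2}^N c_r\sum_{k=1}^{r-1}\xi_b^k\xi_a^{r-k},
\]
with coefficients $c_r$ common to all pairs $a\ne b$. This expression is
symmetric, and it satisfies Eq.(\ref{S}) with $D(\xi)=-\sum_rc_r\xi^r$.
Therefore $R(\tau)$ belongs to ${\cal S}$ for every $\Phi$ and $\tau$.

To pass from the response to the correlation, let $\Pi_E$ project on the energy
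$E$, with $\Pi_E=0$ if $E$ is not a level. We define
\[
W_{ab}(E,E')={\rm Tr}\left(X\Pi_E\,\hat n_a^\dagger\,\Pi_{E'}\,\hat n_b\right).
\]
For $\Phi=\Pi_E$ the coefficient of $e^{i\omega\tau}$ in $R(\tau)$ is
$W(E,E+\omega)-W(E-\omega,E)$, because $X$ commutes with all the operators
involved. This difference therefore lies in ${\cal S}$. For $\omega\ne0$ we add
the differences at $E,E-\omega,E-2\omega,\ldots$. The sum is finite and
telescopes to $W(E,E+\omega)$. For even $N$ we have seen that $W(E,E)=0$.
Thus every $W(E,E')$ lies in ${\cal S}$, and so does the thermal correlation
matrix
\begin{equation}
C_{ab}(\tau)=\langle\hat n_a^\dagger\,\hat n_b(\tau)\rangle
=\frac{1}{{\rm Tr}(e^{-\beta H}X)}\sum_{E,E'}e^{-\beta E+i(E'-E)\tau}\,
W_{ab}(E,E').
\label{C}
\end{equation}
The conclusion is unchanged if $e^{-\beta E}$ is replaced by any other energy
distribution. For odd $N$ it holds at every nonzero frequency.

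Let us apply this to the {\it t-J} model. We take $\mu_\sigma=\sigma h$ with
$\sigma=\pm1$, and $\mu_0=-\zeta$, so that $h$ is the magnetic field and
$\zeta$ the chemical potential of electrons. Dividing Eq.(\ref{S}) by
$\xi_a\xi_b$ and summing over the three cyclic pairs eliminates $D$:
\begin{equation}
\left(\frac1{x_\downarrow}-\frac1{x_\uparrow}\right)C_{\uparrow\downarrow}
+\left(\frac1{x_\downarrow}+\frac1{x_0}\right)C_{\downarrow0}
-\left(\frac1{x_\uparrow}+\frac1{x_0}\right)C_{0\uparrow}=0 .
\label{cyc}
\end{equation}
In terms of $n=n_\uparrow+n_\downarrow$ and $m=n_\uparrow-n_\downarrow$ one has
$C_{\uparrow\downarrow}=(C_{nn}-C_{mm})/4$ and
$C_{\sigma0}=-(C_{nn}+\sigma C_{nm})/2$. Equation (\ref{cyc}) then becomes
\begin{equation}
C_{nm}=\frac12\tanh2\theta\,\left(C_{nn}+C_{mm}\right),\qquad
\tanh2\theta\equiv\frac{\sinh\beta h}{e^{\beta\zeta}+\cosh\beta h}.
\label{law}
\end{equation}
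We accordingly define the dressed charge and the dressed spin by
\begin{equation}
Q_c=n\cosh\theta-m\sinh\theta,\qquad Q_s=m\cosh\theta-n\sinh\theta .
\label{Q}
\end{equation}
Equation (\ref{law}) says precisely that their density waves satisfy
\begin{equation}
\langle\hat Q_c^\dagger\,\hat Q_s(\tau)\rangle
=\langle\hat Q_s^\dagger\,\hat Q_c(\tau)\rangle=0
\qquad\mbox{for all }\tau,\ T,\ h,\ \zeta\mbox{ and even }N .
\label{main}
\end{equation}
This is the exact separation in dynamics. In linear response, a field of wave
number $2\pi/N$ that couples to $Q_s$ produces no $Q_c$ at any frequency.
Since $\tau$ is unrestricted, the statement covers the ballistic regime
$\tau\propto N$. The angle $\theta$ does not involve the exchange energy. It
tends to zero as $T\to0$ for $\zeta>|h|$, where $Q_c$ and $Q_s$ reduce to $n$
and $m$.

Next we show that the same variables separate the uniform susceptibilities in
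the limit $N\to\infty$. We use the result of \cite{fglr} that the
thermodynamic potential per site is
\[
\Omega=-T\int_0^\pi\frac{dp}{\pi}\ln\lambda(p),\qquad
\omega(p)=\frac12(\pi^2-p^2).
\]
Here $\lambda$ is the largest eigenvalue of the positive matrix
$x_b\exp[\beta\omega\,\delta(a,b)]$, with the electron states numbered first.
The symbol $\delta(a,b)$ is 1 if $a>b$ or if $a=b$ is a vacancy state, and is 0
otherwise. Being a simple eigenvalue, $\lambda$ is analytic in the parameters,
and we may differentiate under the integral.

For the positive eigenvector $\psi$ put
$F_a=e^{\beta\omega}\sum_{b\le a}x_b\psi_b+\sum_{b>a}x_b\psi_b$.
The eigenvalue equation reads $\lambda\psi_a=F_{a-1}$ for an electron state and
$\lambda\psi_a=F_a$ for a vacancy state. In both cases
$F_a/F_{a-1}=(1+\xi_au)^{\eta_a}$ with $u=(e^{\beta\omega}-1)/\lambda$.
The product over $a$ gives
\begin{equation}
\sum_a\eta_a\ln(1+\xi_au)=\beta\omega .
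\label{KK}
\end{equation}
For $K'=1$ this is the basic equation of \cite{kk}; the form for general $K'$
was proposed in \cite{bm}. Differentiating it, we obtain the densities
\[
n_a=\int_0^\pi\frac{dp}{\pi}\rho_a,\qquad \rho_a=\frac{\nu_a}{\nu},\qquad
\nu_a=\frac{x_au}{1+\xi_au},\qquad \nu=\sum_a\nu_a .
\]
Let $\nu_a'$ denote $\partial\nu_a/\partial\mu_a$ at fixed $u$. A second
differentiation gives, for $a\ne b$,
\begin{equation}
\frac{\partial\rho_a}{\partial\mu_b}
=-\frac{\nu_a'\nu_b+\nu_a\nu_b'}{\nu^2}+\frac{\nu_a\nu_b}{\nu^3}\sum_c\nu_c'
=-\frac{\partial}{\partial\omega}\left(\frac{\nu_a\nu_b}{\nu}\right).
\label{drho}
\end{equation}
The product $\nu_a\nu_b$ obeys the second condition of Eq.(\ref{S}) with
$D(\xi)=\xi u/(1+\xi u)$. That condition survives division by $\nu$,
differentiation in $\omega$ and integration over $p$. The first condition
follows from $\sum_an_a=1$. Hence the matrix $\partial n_a/\partial\mu_b$
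belongs to ${\cal S}$.

For the {\it t-J} model we write $\chi_c=\partial n/\partial\zeta$ and
$\chi_m=\partial m/\partial h$. Equation (\ref{law}) now yields
\begin{equation}
\frac{\partial m}{\partial\zeta}=\frac{\partial n}{\partial h}
=\frac{\sinh\beta h}{2\left(e^{\beta\zeta}+\cosh\beta h\right)}
\left(\chi_c+\chi_m\right)
\label{static}
\end{equation}
at all $T$, $h$ and $\zeta$. Equivalently, the mixed susceptibility of $Q_c$
and $Q_s$ is zero. Equation (\ref{static}) is the exact law behind the
asymptotic statement $\partial m/\partial\zeta\simeq0$ of \cite{kk,bm}.

This law fixes the mixing at low $T$, which no order of the expansion in $T$
can detect. For $0<h<\zeta<\pi^2/4$ the charge and spin velocities are
$p_c=(\pi^2-4\zeta)^{1/2}$ and $p_s=(\pi^2-4h)^{1/2}$. As $T\to0$ one has
$\chi_c\to2/(\pi p_c)$ and $\chi_m\to2/(\pi p_s)$ \cite{kk,bm}.
The mixing temperature of \cite{kk} is
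$T_{mix}=(p_s^2-p_c^2)/2=2(\zeta-h)$. Equation (\ref{static}) therefore gives
\begin{equation}
\frac{\partial m}{\partial\zeta}
=\frac1{2\pi}\left(\frac1{p_c}+\frac1{p_s}\right)
\exp\left(-\frac{T_{mix}}{2T}\right)[1+o(1)] .
\label{low}
\end{equation}
The small parameter is thus the square root of the estimate
$\exp(-T_{mix}/T)$ given in \cite{kk}.

In zero field both sides of Eq.(\ref{static}) vanish, but their derivatives in
$h$ give
\begin{equation}
\frac{\partial\chi_m}{\partial\zeta}
=\frac{\beta\,(\chi_c+\chi_m)}{2\,(e^{\beta\zeta}+1)}>0\qquad(h=0).
\label{zero}
\end{equation}
The spin susceptibility therefore increases strictly with the filling at every
$T$. To integrate Eq.(\ref{zero}) at low $T$, we solve the quadratic
Eq.(\ref{KK}) and set $h=0$. With $y=e^{-\beta\zeta}$ the result is
\[
\rho_0=\frac1{\sqrt{1+4(1+y)e^{\beta(2\zeta-\omega)}}},\qquad
\chi_m=\beta\int_0^\pi\frac{dp}{\pi}
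\frac{e^{-\beta\omega/2}}{\sqrt{1+y+y^2e^{\beta\omega}/4}} .
\]
The first expression is a step of width $O(T)$ at $\omega=2\zeta$, and the
second integrand is concentrated at $\omega=0$. Hence $\chi_c\to2/(\pi p_c)$
and $\chi_m\to2/\pi^2$ locally uniformly in $0<\zeta<\pi^2/4$, and both are
$O(\beta)$ uniformly in $\zeta$. The integral of Eq.(\ref{zero}) from $\zeta$
to $\infty$ is then dominated by its lower end. Denoting by $\chi_m^{HS}$ the
value for the Haldane-Shastry chain ($\zeta=\infty$), we find
\begin{equation}
\chi_m^{HS}(T)-\chi_m(T)=\frac1\pi\left(\frac1{p_c}+\frac1\pi\right)
\exp\left(-\frac{T_{mix}}{2T}\right)[1+o(1)] .
\label{deficit}
\end{equation}
The halved exponent accounts for the numerical observation in \cite{kk} that
the density dependence appears well below $T_{mix}$.

Let us now examine how far Eq.(\ref{main}) can be extended. Take any
translation-invariant exchange $t_r=t_{-r}$ and any nonzero wave number $q$,
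and set $x_\uparrow=1$. Suppose that Eq.(\ref{cyc}) holds at $\tau=0$ for all
$T$, $h$ and $\zeta$. Then it also holds for the unnormalized traces with
$e^{-\beta H}$ replaced by $H^2$, and separately for each power of
$x_\downarrow$ and $x_0$.

We evaluate the coefficient of $x_\downarrow^1x_0^0$, using
$S_l=\sum_{r\ne0}t_r^l$. In the polarized background, the diagonal element of
$H^2$ is $S_1^2+S_2$ for one reversed spin. For two reversed spins at distance
$r$, and for a reversed spin and a hole, it is respectively
\[
U_r=(2S_1-2t_r)^2+2S_2-2t_r^2,\qquad V_r=(2S_1-t_r)^2+2S_2-t_r^2 .
\]
The coefficient in question is $N\Delta(q)$, with
\begin{eqnarray}
\Delta(q)&=&S_1^2+S_2+\sum_{r\ne0}\left[V_r(1+2\cos qr)-U_r(1+\cos qr)\right]
\nonumber\\
&=&S_1^2-5S_2+4\sum_{r\ne0}t_r^2\sin^2(qr/2).
\label{defect}
\end{eqnarray}
For nearest-neighbor exchange $\Delta(2\pi/N)$ tends to $-6$, so the
separation (\ref{main}) is not a consequence of supersymmetry alone.
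For the exchange of Eq.(\ref{H}) we use the standard sums over $1\le r<N$,
\[
\sum\frac1{\sin^2\phi_r}=\frac{N^2-1}3,\quad
\sum\frac1{\sin^4\phi_r}=\frac{(N^2-1)(N^2+11)}{45},\quad
\sum\frac{\sin^2k\phi_r}{\sin^4\phi_r}=\frac{\kappa(\kappa+2)}3,
\]
where $\phi_r=\pi r/N$ and $\kappa=k(N-k)$. They give
\begin{equation}
\Delta(2\pi k/N)=\frac43\left(\frac\pi N\right)^4
\left[(\kappa+1)^2-N^2\right].
\label{sharp}
\end{equation}
This vanishes for $k=1$ and $k=N-1$, which is an independent check of
Eq.(\ref{main}), and for no other $k$. Thus $\pm2\pi/N$ are the only nonzero
wave numbers at which Eq.(\ref{main}) is an identity on a finite ring. The
defect (\ref{sharp}) is $O(q^2)$ at small $q$, but we have not proved such a
bound for the full correlation function.

Finally we construct the decoupled channels of the SU($K,K'$) model, for which
$C(\tau)$ and $\partial n_a/\partial\mu_b$ have already been shown to lie in
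${\cal S}$. Consider the secular equation
\begin{equation}
G(w)\equiv\sum_a\frac{x_a}{\xi_a-w}=0 .
\label{sec}
\end{equation}
Between neighboring poles $G$ increases from $-\infty$ to $\infty$. If the
$\xi_a$ are distinct, there are therefore $K+K'-1$ real roots $w_\alpha$.
Put $f_a^\alpha=1/(\xi_a-w_\alpha)$. Then
\[
\sum_ax_af_a^\alpha=0,\qquad
\sum_ax_af_a^\alpha f_a^{\alpha'}
=\frac{G(w_\alpha)-G(w_{\alpha'})}{w_\alpha-w_{\alpha'}}=0
\quad(\alpha\ne\alpha'),
\]
so these vectors and the constant vector form an orthogonal basis for the
weights $x_a$. Let $C$ be in ${\cal S}$ and let $f$ be any of the $f^\alpha$.
We use $f_b-f_a=(\xi_a-\xi_b)f_af_b$ and Eqs.(\ref{S}) and (\ref{sec}) to get
\begin{eqnarray*}
\sum_bC_{ab}f_b&=&\sum_bC_{ab}(f_b-f_a)
=\eta_af_a\sum_b\eta_bf_b\left[\xi_aD(\xi_b)-\xi_bD(\xi_a)\right]\\
&=&x_af_a\sum_b\eta_bf_bD(\xi_b).
\end{eqnarray*}
By the orthogonality above, $\sum_{a,b}f_a^{\alpha'}C_{ab}f_b^\alpha=0$ for
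$\alpha\ne\alpha'$. Consequently the $K+K'-1$ densities
\begin{equation}
Q_\alpha=\sum_a\frac{n_a}{\xi_a-w_\alpha}
\label{Qa}
\end{equation}
have a diagonal susceptibility matrix at every $T$. On even rings their
correlation matrix at $q=2\pi/N$ is diagonal at every $T$ and $\tau$.
For the {\it t-J} model they reproduce Eq.(\ref{Q}) up to normalization and
additive constants. For $K'=0$ the result applies to the SU($K$)
Haldane-Shastry chain. If some $\xi_a$ coincide, the calculation is unchanged
for the remaining roots. The missing channels are then the traceless
combinations within each degenerate multiplet, which decouple by symmetry.

In summary, heating does not destroy the strong spin-charge separation of the
long-range {\it t-J} model. It changes the variables in which the separation
holds, by the hyperbolic rotation (\ref{Q}). The decoupling is exact for the
uniform susceptibility and for the full time dependence of the longest density
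wave, and it extends to all SU($K,K'$) models through Eq.(\ref{Qa}). The
dynamical statement rests on the cycle identity (\ref{key}) and needs no
knowledge of the eigenstates. Our results concern two-point functions. Whether
Eq.(\ref{main}) holds asymptotically for higher harmonics as $N\to\infty$ is
not settled here.

\end{document}
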